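# Power-Law Frustration of Self-Organized Aggregates of Conducting Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ conducting balls, scattered at random in a cell of side $L$, which drift along the field lines of a Poisson potential and stick to a grounded electrode. Simulations have suggested that such systems freeze into ramified states that scale differently from the state of least dissipation. We prove this for overdamped motion in the plane. Although the motion is deterministic, the aggregate has exactly the law of a diffusion-limited aggregate fed from the bulk. With high probability, a disc of radius $r$ around a point of the aggregate holds at least of order $r^{3/2}$ balls. At small density $\rho=N/L^2$, in a large cell, the final energy per unit area is at least of order $\rho^{-4}$, while the minimum is asymptotic to $\rho^{-2}/12$. The gap survives all short-range rearrangements of the balls.

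## 1. Introduction

Driven dissipative systems often settle into forms with no evident length scale. Self-organized criticality [1] offers one explanation. Another, developed for river networks [2], regards such forms as the outcome of an unsuccessful search for an optimum.

Marani, Banavar, Caldarelli, Maritan and Rinaldo [3] examined the second idea in an electrical setting. In the experiments [4,5], charge is sprayed on a layer of oil containing metal balls, and the balls assemble into trees that carry it to a grounded rim. Lattice simulations in [3] gave fractal aggregates with about 2.5 times the energy of a regular grid. The authors inferred that the dynamics cannot reach the optimum, and that the states it does reach have different scaling properties. We know of no proof of either statement, and a simulation at one size does not show whether the gap remains bounded.

In this paper we prove both statements for balls that follow the field lines in the continuum. Our main result is that, in a large cell, the final energy $\mathcal W$ and the least possible energy satisfy

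$$\mathcal W/\mathcal W_{\min}\ \ge\ c\,\rho^{-2}$$

with probability tending to one as $\rho\to0$. The dynamics thus misses the optimum by a power of the density.

The proof has two steps. First, the motion is reduced exactly to diffusion-limited aggregation (DLA) [6] with walkers released in the bulk, a type of growth simulated in [7]. The reduction uses Liouville's theorem, as does the theory of gravitational allocation [8,9]. Aggregation along gradient lines was also studied by Steinerberger [10], for a different potential and particles arriving from infinity.

Second, we localize Kesten's theorem [11] that a planar DLA cluster of $N$ particles has radius $O(N^{2/3})$. His exponent remains the best known; see [12] for another proof and [13] for recent progress and the off-lattice literature. A radius bound gives no information at fixed density, where $N^{2/3}\gg L$. We therefore prove a mass bound around every point and at every scale. The use of Beurling's estimate, and the exponent $3/2$ that it produces, come from Kesten.

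The ground state is essentially known. For networks of zero thickness, Tilli [14] proved the conjecture of Buttazzo and Santambrogio [15] that combs are asymptotically optimal. We include a short adaptation to balls.

## 2. Description of the model

Lengths are measured in ball diameters. The cell $\Gamma$ is a square of side $L$ with periodic boundary conditions, and $B(x,r)$ denotes a closed disc. The electrode $A_0$ is either a *seed* (one disc of radius 1) or the *rim* (the sides of the square, which turn the cell into a grounded dish). We assume $\rho=N/L^2\le1/40$. The letters $c,C$ denote positive absolute constants that may change from line to line.

A configuration is *admissible* if its centres $x_i$ can be listed so that each lies in $A_0$ or within distance 1 of an earlier one. Its grounded region

$$A=A_0\cup\bigcup_iB(x_i,1)$$

is path connected. With $\Omega=\Gamma\setminus A$, the potential solves

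$$-\nabla^2\varphi=1\ \text{ in }\Omega,\qquad \varphi=0\ \text{ on }A. \tag{1}$$

It is smooth and positive in $\Omega$. It is continuous on $\Gamma$, since planar continua are regular for the Dirichlet problem. The total potential energy equals the dissipation:

$$\mathcal W=\int\varphi=\int|\nabla\varphi|^2=\max_{f\in H^1_0(\Omega)}\int\left(2f-|\nabla f|^2\right). \tag{2}$$

In particular, $\mathcal W$ decreases when $A$ grows. Let $\mathcal W_{\min}$ be its infimum over admissible configurations of $N$ balls.

Initially the centres are independent and uniform in $\Gamma\setminus A_0$. The free balls move according to

$$\dot x_i=-m_i\nabla\varphi(x_i) \tag{3}$$

until one of them reaches $A$. We call this a *landing*. That ball is grounded at once, together with all free balls joined to it by a chain of steps of length at most 1. Their discs are added to $A$, the potential is recomputed, and the motion resumes.

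The physical case is $m_i=1$ for all $i$. More generally, the mobilities $m_i\ge0$, not all zero, may be reset after each landing in any way that depends only on the history of the aggregate. This covers unequal charges and the release of the balls one at a time in a prescribed order.

As in [3], inertia is neglected, sticking is permanent, and free balls do not disturb the field. In addition, free balls here ignore one another, and $\varphi$ vanishes on the whole contact disc, as is usual in off-lattice DLA. The model is an overdamped continuum form of the simultaneous dynamics mentioned in [3]. It differs from the lattice rule mainly simulated there, which moves only the ball in the strongest field.

We measure the final aggregate by the number $M(z,r)$ of centres in $B(z,r)$, and by the number $N_1(l)$ of occupied boxes in a grid of mesh $l$. We always take $L/l$ to be an integer.

The analysis rests on an exact property of (3). Let $H$ be the point where Brownian motion started at $x$ first hits $A$, and put

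$$\mu(E)=\int_\Omega P_x(H\in E)\,dx .$$

Let $Y_k$ be the $k$th landing point. Let $\mathcal F_k$ record the labels, positions and times of all groundings up to and including those caused by this landing.

**Theorem 1.** *Given $\mathcal F_{k-1}$, the free balls are independent and uniform in the current domain $\Omega$, and $Y_k$ has law $\mu/|\Omega|$. Given also $Y_k$, the other free balls at the instant of landing are independent and uniform in $\Omega$. Consequently the law of the final aggregate does not depend on the mobilities.*

*Proof.* Fix $A$, and let $X_t$ solve $\dot X=-\nabla\varphi(X)$ in $\Omega$ up to its lifetime $\tau$. Backwards in time $\varphi$ does not decrease, so backward trajectories stay in compact subsets of $\Omega$ and exist forever. The time-$t$ flow therefore maps $\{\tau>t\}$ diffeomorphically onto all of $\Omega$. By (1) the velocity has divergence 1, so the Jacobian is $e^t$. Hence, for uniform $X_0$,

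$$P(\tau>t,\ X_t\in E)=e^{-t}|E|/|\Omega|,\qquad E\subset\Omega. \tag{4}$$

Thus $\tau$ is exponentially distributed, and $X_t$ is uniform given $\tau>t$.

By (4), the mean length of the trajectory is $|\Omega|^{-1}\int|\nabla\varphi|<\infty$. The trajectory therefore converges to a point $Y$, which lies on $\partial\Omega$ since otherwise it could be continued. Restarting at time $t$ shows that the law of $Y$ given $\tau>t$ does not depend on $t$. So $Y$ and $\tau$ are independent.

For smooth $f$, integrate $\frac{d}{dt}f(X_t)$ along the trajectory and use (4):

$$|\Omega|\,\mathbb Ef(Y)=\int_\Omega f-\int_\Omega\nabla f\cdot\nabla\varphi=\int_\Omega f+\int_\Omega\varphi\,\nabla^2f .$$

Let $G$ be the Green function of $-\nabla^2$ in $\Omega$. Dynkin's formula gives

$$\mathbb E_xf(H)=f(x)+\int G(x,y)\nabla^2f(y)\,dy.$$

Since $\int G(x,y)\,dx=\varphi(y)$, integration over $x$ reproduces the preceding right-hand side. Thus $Y$ has law $\mu/|\Omega|$.

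We now use induction on $k$. Suppose the free balls are independent and uniform. The next to land is the one with the least $\tau_i/m_i$. Since each endpoint is independent of the lifetimes, the landing point has law $\mu/|\Omega|$. Given its label, time $t$ and position, each other ball is conditioned only on $\tau_j>m_jt$. By (4), these balls are still independent and uniform.

Finally, specify the labels and positions of the balls grounded along with the landing one. The event that exactly these are grounded requires of each remaining ball only that it lie outside the new discs. The remaining balls are thus independent and uniform in the new domain. ∎

This accounts for the resemblance to DLA noticed in [3]. The randomness of the initial positions plays exactly the role of the Brownian paths.

## 3. Analytical results

We first determine how the mass is distributed, and then compare the aggregate with the ground state. The first lemma limits the share of the local current that a single ball can collect.

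We use Beurling's estimate in the following form [16, §3.8]. If a curve joins the centre of the unit disc to its circumference, then Brownian motion started at $\zeta$ reaches the circumference before the curve with probability at most $C|\zeta|^{1/2}$.

**Lemma 1.** *Let $y$ be the centre of a grounded ball and let $2\le r\le L/20$. Suppose that $A\not\subset B(y,2r)$ and $|A\cap B(y,r)|\le\pi r^2/2$. Then, for an absolute constant $C_1$,*

$$\mu(B(y,1))\le C_1r^{-1/2}\mu(B(y,2r)).$$

*Proof.* Let $2\le s\le r$. The set $A$ contains an arc crossing the annulus $1\le|x-y|\le2s$. Call an *excursion* a piece of Brownian path that starts on a visit to $B(y,s)$ and ends on next reaching distance $2s$ from $y$. Two bounds hold.

(i) An excursion started anywhere in $B(y,s)$ hits $A$ with probability at least $c$. Indeed, with probability bounded below it makes a closed loop around $B(y,s)$, and such a loop meets the arc.

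(ii) An excursion started at distance $s$ from $y$ makes its first contact with $A$ in $B(y,1)$ with probability at most $Cs^{-1/2}$. To see this, apply the conformal map $\zeta=1/(x-y)$, in complex notation. Extend the image of the arc to the origin by a segment inside $|\zeta|\le1/(2s)$. On the event in question, the image path starts at $|\zeta|=1/s$ and reaches the unit circle before this curve. Beurling's estimate applies.

Start from $x$ with $|x-y|\ge s$, and let $\nu$ be the expected number of successive excursions begun before $A$ is hit. The strong Markov property gives

$$P_x(H\in B(y,2s))\ge c\nu,\qquad P_x(H\in B(y,1))\le Cs^{-1/2}\nu .$$

Hence

$$P_x(H\in B(y,1))\le Cs^{-1/2}P_x(H\in B(y,2s)).$$

Use this with $s=r$ when $|x-y|\ge r$, and with $s=|x-y|$ when $2\le|x-y|<r$. For $|x-y|<2$, bound the probability by 1. Integration over $x$ yields

$$\mu(B(y,1))\le Cr^{-1/2}\mu(B(y,2r))+Cr^{3/2}.$$

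By (i) and the area hypothesis, $\mu(B(y,2r))\ge cr^2$. This absorbs the last term. ∎

The second lemma controls the balls that are grounded by contact during a landing.

**Lemma 2.** *Fix $z$ and put $w(x)=e^{-|x-z|}$. Let $\Phi_k$ be the sum of $w$ over the centres grounded by the first $k$ landings. Then*

$$\mathbb E[\Phi_k-\Phi_{k-1}\mid\mathcal F_{k-1},Y_k]\le2w(Y_k).$$

*Proof.* We always have $|\Omega|\ge L^2-\pi(N+1)\ge L^2/2$. Consider chains of $j$ distinct free balls issuing from $Y_k$, with steps at most 1. By Theorem 1 their expected number is at most $(2\pi\rho)^j$. The last ball of such a chain has weight at most $e^jw(Y_k)$. Since $2\pi e\rho<1/2$, summing over $j\ge0$ proves the claim. ∎

**Theorem 2.** *There is an absolute constant $\kappa>0$ such that the following hold.*

*(a) If $2\le r\le L/20$ and $\operatorname{dist}(z,A_0)>5r$, then*

$$P\left(M(z,r)\ge1\ \text{ and }\ M(z,5r)\le\kappa r^{3/2}\right)\le Ce^{-r/3}. \tag{5}$$

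*(b) If $2\le l\le L/20$, then*

$$\mathbb E\,N_1(l)\le CNl^{-3/2}+b(l), \tag{6}$$

*where $b(l)\le C$ for the seed and $b(l)\le CL/l$ for the rim.*

*Proof.* Put

$$\kappa=\min\left\{\tfrac12,\ \tfrac1{4eC_1}\right\},\qquad\lambda=2eC_1r^{-1/2}.$$

Call a landing *near* if $|Y_k-z|\le2r$, and *far* otherwise. Let $n_k$ count the points among $Y_1,\dots,Y_k$ that lie in $B(z,5r)$. Let $\sigma\le N$ be the first $k$ after which either all balls are grounded or $B(z,5r)$ contains more than $\kappa r^{3/2}$ grounded centres.

Consider a step $k\le\sigma$, and write

$$p=P(Y_k\in B(z,5r)\mid\mathcal F_{k-1}).$$

A near landing occurs on the disc of a grounded centre $y\in B(z,3r)$, and then $w(Y_k)\le e\,w(y)$. For every such $y$, the disc $B(y,2r)$ lies in $B(z,5r)$ and so misses $A_0$. Moreover, $A\cap B(y,r)$ is covered by unit discs centred in $B(z,5r)$, so its area is at most $\pi\kappa r^{3/2}\le\pi r^2/2$. Lemma 1 therefore applies. Summing over $y$ and using Theorem 1, we obtain

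$$2\,\mathbb E[w(Y_k);\text{ near}\mid\mathcal F_{k-1}]\le\lambda p\,\Phi_{k-1}. \tag{7}$$

Set $Z_k=\Phi_ke^{-\lambda n_k}$. Every near landing increases $n_k$ by one. Lemma 2 and (7) thus give

$$\mathbb E[Z_k\mid\mathcal F_{k-1}]\le Z_{k-1}\left(1-p+pe^{-\lambda}+\lambda pe^{-\lambda}\right)+2\,\mathbb E[w(Y_k);\text{ far}\mid\mathcal F_{k-1}].$$

The bracket is at most 1, because $(1+\lambda)e^{-\lambda}\le1$. As $Z_0=0$, summing up to the bounded stopping time $\sigma$ gives

$$\mathbb EZ_\sigma\le2\,\mathbb E\sum_{k\ \rm far}w(Y_k).$$

On the event in (5), $\sigma$ is the last landing, $\Phi_\sigma\ge e^{-r}$, and $\lambda n_\sigma\le\lambda\kappa r^{3/2}\le r/2$. Denoting this event by $D(z,r)$, Markov's inequality yields

$$P(D(z,r))\le2e^{3r/2}\,\mathbb E\sum_ke^{-|Y_k-z|}\,\mathbf 1\{|Y_k-z|>2r\}. \tag{8}$$

No landing occurs in the interior of an earlier disc, so the points $Y_k$ are at mutual distances at least 1. The sum in (8) is therefore at most $Cre^{-2r}$, which proves (a).

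For (b), let $z$ run over the centres of the boxes. Call a box

- *peripheral* if $\operatorname{dist}(z,A_0)\le5l$;
- *heavy* if $M(z,5l)>\kappa l^{3/2}$;
- *exceptional* if it is not peripheral and $D(z,l)$ occurs.

Every box with $M(z,l)\ge1$, and hence every occupied box, is of one of these kinds. The number $b(l)$ of peripheral boxes obeys the stated bounds. Each ball lies in at most 121 of the discs $B(z,5l)$, so there are at most $121N/(\kappa l^{3/2})$ heavy boxes. For any point $Y$,

$$\sum_{z:\,|Y-z|>2l}e^{-|Y-z|}\le C\sum_{j\ge2}je^{-jl}\le Ce^{-2l}.$$

Summing (8) over the non-peripheral boxes therefore bounds the mean number of exceptional boxes by $CNe^{-l/2}$. This gives (6). ∎

The bound (6) says that the box-counting exponent is at least $3/2$. It improves on the trivial count $(L/l)^2$ up to scales of order $\min\{\rho^{-2},L\}$.

The mass bound also holds simultaneously at all points. Apply (5) to the points $z$ of a unit net and all integers $r$ with $16\log L\le r\le L/20$, and choose $r=\lfloor R/6\rfloor$. With probability at least $1-CL^{-3}$, every disc of radius $R\in[100\log L,\,L/4]$ that is centred on a ball and misses $A_0$ then contains at least $cR^{3/2}$ balls.

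We turn to the ground state. The lower bound below uses a test function of the distance, an idea of Pólya [17] that also underlies [14].

**Proposition 3.** *If $N\ge10L$, then $\mathcal W_{\min}\le CL^2\rho^{-2}$. As $\rho\to0$ and $N/L\to\infty$,*

$$\mathcal W_{\min}=(1+o(1))\,\frac{L^2}{12\rho^2}. \tag{9}$$

*Proof.* Lay a closed horizontal chain of $\lceil L\rceil$ balls through a point of $A_0$. Attach to it $q=\lfloor N/\lceil L\rceil\rfloor-1$ equally spaced closed vertical chains, and attach any remaining balls anywhere. The domain $\Omega$ then lies in $q$ strips of width $h=L/q$. In each strip $\varphi\le x(h-x)/2$, where $x$ is the transverse coordinate. Hence $\mathcal W\le L^4/(12q^2)$, which gives both upper bounds.

For the lower bound, take any admissible configuration. Let $d$ be the distance to the set formed by its centres together with the rim or the centre of the seed. Shifting a disc of radius $t$ by at most 1 covers a new area of at most $2t$. Adding the centres in order therefore gives

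$$V(t):=|\{d\le t\}|\le2N't+\pi t^2,\qquad N'=N+2L.$$

Put

$$a=\frac{L^2}{2N'},\qquad s=\min\{(d-1)_+,a\},\qquad f=as-\frac{s^2}2 .$$

Then $f=0$ on $A$ and $|\nabla f|\le a-s$, so that $2f-|\nabla f|^2\ge a^2-2(a-s)^2$. For $a\ge1$, (2) yields

$$\mathcal W\ge a^2L^2-4\int_0^a(a-t)V(t+1)\,dt\ \ge\ a^2L^2-\tfrac43N'a^3-C(N'a^2+a^4).$$

The first two terms sum to $a^2L^2/3=L^6/(12N'^2)$. The remainder is smaller by a factor $O(N'/L^2+L^2/N'^2)$, which tends to zero. ∎

Let $\beta=0.0351\ldots$ be the classical value of $\int\varphi$ for a unit square grounded on its sides. A square grid of $N$ balls has mesh asymptotic to $2/\rho$, and hence energy asymptotic to $4\beta L^2\rho^{-2}$. This is about 1.69 times (9). In this limit the grid proposed as the optimum in [3] has the right order, but the comb is better.

We can now state the main result.

**Theorem 4.** *Let $\Lambda=\min\{\rho^{-2},L\}$. For either electrode, (a) and (b) hold with probability at least $1-Ce^{-c\Lambda}$.*

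*(a) The final aggregate satisfies $\mathcal W\ge cL^2\Lambda^2$. In particular, if $N\ge10L$,*

$$\frac{\mathcal W}{\mathcal W_{\min}}\ \ge\ c\,\min\left\{\rho^{-2},\ \frac{N^2}{L^2}\right\}. \tag{10}$$

*(b) The same bounds hold for every admissible configuration obtained from the final one by relocating at most $cL^2/\Lambda$ balls arbitrarily and displacing each of the others by at most $c\Lambda$.*

*(c) For the rim, if $N/L\to\infty$ and $N/L^{3/2}\to0$, then in probability*

$$\frac{\mathcal W}{\mathcal W_{\min}}=(12\beta+o(1))\,\frac{N^2}{L^2}.$$

*Proof.* Fix a small absolute constant $\varepsilon\le1/20$, and choose $l\in[\varepsilon\Lambda/2,\varepsilon\Lambda]$ with $L/l$ an integer. We may assume $l\ge8$, since otherwise the probability bound is vacuous for large $C$.

Classify the $(L/l)^2$ boxes as in the proof of Theorem 2. The peripheral boxes form a fraction at most $Cl/L\le C\varepsilon$. The heavy ones form a fraction at most

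$$121\rho\,l^{1/2}/\kappa\le121\varepsilon^{1/2}/\kappa .$$

Choose $\varepsilon$ so that these two fractions sum to at most $1/4$. By (5) and Markov's inequality, the exceptional boxes form a fraction at most $1/4$, except with probability $Ce^{-l/3}$. Outside that event, at least half of the boxes are *void*: their centres satisfy $M(z,l)=0$ and $\operatorname{dist}(z,A_0)>5l$.

Now relocate at most $L^2/(32l)$ balls and displace the others by at most $l/4$, keeping the configuration admissible. Suppose the new grounded region meets $B(z,l/4)$, where $z$ is the centre of a void box. Then a chain of balls runs from within distance $l/4+1$ of $z$ to $A_0$. At least $l/4-1\ge l/8$ of its members lie at distance less than $l/2$ from $z$, and all of these must be relocated balls.

The open discs of radius $l/2$ in different boxes are disjoint, so this can happen in at most $\frac14(L/l)^2$ boxes. At least $\frac14(L/l)^2$ disjoint discs of radius $R=l/4$ therefore remain in $\Omega$. On each of them the maximum principle gives $\varphi\ge(R^2-|x-z|^2)/4$, whose integral is $\pi R^4/8$. Hence

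$$\mathcal W\ge cL^2l^2\ge cL^2\Lambda^2 .$$

Together with Proposition 3 this proves (b). Part (a) is the case in which no ball is moved.

For (c), take $l=\delta L$ with $1/\delta\ge20$ a fixed integer. Eventually $N<\kappa l^{3/2}$, so no box is heavy. By (5), the probability that some box is exceptional is at most $C\delta^{-2}e^{-\delta L/3}$, which tends to zero. Outside that event every occupied box is peripheral, and $A$ lies within $7l$ of the rim. Comparison of domains gives

$$\beta(1-14\delta)^4L^4\le\mathcal W\le\beta L^4 .$$

Since $\delta$ is arbitrarily small, (9) completes the proof. ∎

## 4. Conclusions

For overdamped motion along field lines, the failure of optimization proposed in [3] is a theorem, and its size grows without bound as the density decreases. When $L\ge\rho^{-2}$, the energy per unit area is at least $c\rho^{-4}$. Any asymptotic law $\mathcal W/L^2\asymp\rho^{-\xi}$, and so any such law for the resistance, must have $\xi\ge4$, whereas the ground state has $\xi=2$. A comb made from a fraction $C\rho$ of the balls already dissipates less than the whole aggregate.

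The mechanism is that a tip can collect only a share $r^{-1/2}$ of the current arriving within distance $r$. An advance by $r$ consequently uses at least of order $r^{3/2}$ balls, where $r$ would suffice. The supply runs out while voids of size $\rho^{-2}$ remain. By Theorem 4(b), no annealing that moves each ball by less than a fixed fraction of this size can repair the loss.

Two questions remain open. First, our bounds are sharp in the range $L\ll N\ll L^{3/2}$ for the grounded dish, but at fixed density they are one-sided. We do not claim that $3/2$ and $4$ are the true exponents. Nor have we proved that the dimension is below 2, which is also unknown for ordinary DLA [13].

Second, the lattice rule that always moves the ball in the strongest field selects balls by their positions, so Theorem 1 does not apply to it. The values $D=1.30$ and $\xi=2.00$ reported for that rule at density $1/8$ [3] do not contradict our results. They cannot, however, be the asymptotic exponents of motion along field lines.
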